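# Low-degree lower bounds for clustering by series reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clustering a high-dimensional Gaussian mixture is believed to require a larger separation when the algorithm must run in polynomial time. Even, Giraud and Verzelen supported this belief by showing that low-degree polynomials fail below the BBP threshold, with the exact constant. Their proof controls cumulants through a recursion over subgraphs, and then enumerates bipartite multigraphs. We prove a slightly stronger theorem with neither step. Vertices of degree two are removed by an exact identity, the sum over the columns is a Gaussian moment, and the sum over the rows is bounded by a multinomial coefficient. We also give short proofs of the companion lower bounds for sparse clustering and biclustering.

## 1 Introduction

In many high-dimensional problems, a signal can be recovered by exhaustive search long before any known efficient algorithm succeeds. Such statistical-computational gaps concern random inputs, so they are usually established within a restricted class of algorithms. A standard choice is the class of polynomials of the data whose degree $D$ is slightly larger than $\log n$ [8, 10]. A lower bound on the risk of these polynomials is called a low-degree (LD) bound.

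For estimation under Gaussian noise, Schramm and Wein [13] reduced LD bounds to the control of a sum of squared cumulants. To reach a threshold with its exact constant in this way, one meets two difficulties:

1. The obvious bound on a cumulant loses a power of $D$ for each argument.
2. The obvious count of the non-zero cumulants loses as much.

Even, Giraud and Verzelen [7] overcame both for the clustering of $n$ points of $\mathbb R^p$ into $K$ groups. Let $\bar\Delta$ be the separation parameter, and let $MMSE_{\le D}$ be the best quadratic risk of a degree-$D$ polynomial for estimating whether two given points share a group (see Sections 2 and 3). Their main theorem [7, Theorem 3.1] states that, if $D^5\le p$ and

$$\zeta_0:=\frac{\bar\Delta^4}{p}\max\Big(D^{18},\frac n{K^2}\Big)<1,$$

then

$$MMSE_{\le D}\ \ge\ \frac1K-\frac1{K^2}\Big[1+\frac{\zeta_0}{(1-\sqrt{\zeta_0})^3}\Big].\tag{1}$$

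When $n\ge K^2D^{18}$, this reaches the BBP threshold $\bar\Delta^2=\sqrt{pK^2/n}$ of [1], as predicted in [11].

### 1.1 Our contributions

**A short proof of (1).** After a reduction to cumulants of the labels, the proof in [7, Appendix C] goes through ten lemmas. We keep the reduction, which we obtain by reading one coefficient of a generating function. We replace the ten lemmas by three observations.

1. *A vertex of degree two can be removed exactly.* The cumulants are indexed by multigraphs on the rows. Averaging over the label of such a vertex merges its two edges and produces a factor $1/K$. Once no such vertex is left, the obvious bound is good enough. This replaces the recursion over subgraphs and the inductions that solve it.
2. *The columns can be summed exactly.* The resulting bound is a function of the row indices times a Gaussian moment in the column indices. The squares of these moments add up to $\mathbb E\langle\mu,\mu'\rangle^d$, where $\mu,\mu'$ are two independent centers. No bipartite graph is needed.
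3. *The count can ignore connectivity.* It is enough to count words in which letters repeat, and a multinomial coefficient does this. This replaces the decomposition of multigraphs into paths and lollipops.

The proof consists of Section 2 and Appendix B, with standard background in Appendix A. It yields (1) with $D^9$ in place of $D^{18}$, under the weaker condition $D^2\le p$, and with a remainder that vanishes as $n\to\infty$ even for fixed $K$.

**Sparse clustering and biclustering.** Counting words also gives a joint proof of the two other LD theorems of [7], with a misprint in one statement corrected. This part is not needed for (1).

### 1.2 Related literature

**Gaussian mixture clustering.** An LD bound for $p\ge n$, tight up to logarithmic factors, was proved in [6]. Even [5, Theorem 2] recently extended the result of [7] to missing data. With no missing entries, his statement already has the exponent $9$, under the condition $D^5\le p$ and with a remainder of order $\sqrt\zeta/K^2$. We therefore do not claim that exponent as new.

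Carpentier and Verzelen prove hardness above the BBP threshold, up to logarithmic factors, for orthogonal centers [3] and for more groups than dimensions [4]. They build on almost orthonormal bases [2], which require a detailed analysis of pairs of multigraphs. We know of no proof of (1) shorter than the original one, and we take that proof as our point of comparison.

**Origin of the ingredients.** Proposition 2.1 is due to [13], and Lemma 2.2 is the formula of [7, Theorem 2.5]. The principle that powers of $D$ should be paid only for the excess of edges over vertices comes from Sohn and Wein [14], and it also drives [7]. The crude bound in the last case of Lemma 2.3 is of the kind used in [12, 13].

Removing vertices of degree two is classical. It is the series law of the Potts model [15], and the passage to the kernel in graph enumeration [9]. Labels are averaged in a similar way in moment computations for block models [8]. Writing a sum of squared moments as the overlap of two replicas is standard for testing [10], and it is used for estimation in [16]. Our contribution is to combine these devices so that the recursion and the graph enumeration both become unnecessary.

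### 1.3 Organisation and notation

Section 2 presents the tools. Sections 3, 4 and 5 state the bounds for the three models, and Section 6 discusses their limits. The theorems are proved in the appendix.

**Notation.** We write $[n]=\{1,\dots,n\}$, $a_+=\max(a,0)$, and $\mathrm{Cum}$ for the joint cumulant. An element $\mathbf i=(i_1,\dots,i_d)$ of $[n]^d$ is called a *word*, and its entries are *letters*. The set of partitions of $[d]$ into pairs is $\mathcal P_2(d)$. It is empty for odd $d$, and $|\mathcal P_2(2l)|=(2l-1)!!=1\cdot3\cdots(2l-1)$.

Multigraphs have no isolated vertex. They may have loops, and a loop adds two to the degree. We write $\mathrm{cc}(G)$ for the number of connected components of $G$.

## 2 Proof technique for LD bounds

### 2.1 Low-degree framework

We observe $Y=X+E\in\mathbb R^{n\times p}$, with $n\ge2$. The entries of $E$ are i.i.d. $\mathcal N(0,1)$ and independent of everything else. A general noise level $\sigma$ reduces to this one by dividing $Y$ by $\sigma$.

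In all three models, the rows carry independent labels $k_1^*,\dots,k_n^*$, uniform on $[K]$. We set $M_{ii'}=\mathbf 1\{k^*_i=k^*_{i'}\}$, and the quantity to estimate is $x=M_{12}$. Define

$$MMSE_{\le D}=\inf_{\deg f\le D}\mathbb E\big[(f(Y)-x)^2\big].$$

The best constant estimator has risk $\mathrm{var}(x)=1/K-1/K^2$. For $\mathbf i\in[n]^d$ and $\mathbf j\in[p]^d$, put

$$\kappa(\mathbf i,\mathbf j)=\mathrm{Cum}(x,X_{i_1j_1},\dots,X_{i_dj_d}),\qquad S_d=\frac1{d!}\sum_{\mathbf i,\mathbf j}\kappa(\mathbf i,\mathbf j)^2 .$$

**Proposition 2.1** ([13, Theorem 2.2]). *If the entries of $X$ have moments of all orders, then*

$$MMSE_{\le D}\ \ge\ \frac1K-\frac1{K^2}-\sum_{d=1}^D S_d .$$

This is also the starting point of [7]. Its proof is recalled in Appendix A.

### 2.2 Integrating out the Gaussian means

**Lemma 2.2.** *Let $x$ be a function of a latent variable $Z$. Suppose that, given $Z$, the vector $(W_1,\dots,W_d)$ is centered Gaussian with covariances $\Gamma_{ab}=\Gamma_{ab}(Z)$. If $x$ and the $\Gamma_{ab}$ have moments of all orders, then*

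$$\mathrm{Cum}(x,W_1,\dots,W_d)=\sum_{\pi\in\mathcal P_2(d)}\mathrm{Cum}\big(x,(\Gamma_{ab})_{\{a,b\}\in\pi}\big).\tag{2}$$

*Proof.* The left side is the coefficient of $st_1\cdots t_d$ in the formal series

$$\log\mathbb E\exp\Big(sx+\sum_at_aW_a\Big)=\log\mathbb E\exp\Big(sx+\sum_{a<b}t_at_b\,\Gamma_{ab}+\sum_a\frac{t_a^2}2\,\Gamma_{aa}\Big).$$

The second series is the cumulant generating function of $(x,(\Gamma_{ab})_{a\le b})$, evaluated at the arguments $s$, $t_at_b$ and $t_a^2/2$. The only monomials in these arguments that produce $st_1\cdots t_d$ are the products $s\prod_{\{a,b\}\in\pi}t_at_b$ with $\pi\in\mathcal P_2(d)$. Their coefficients are the cumulants on the right side of (2). ∎

In particular, $S_d=0$ for odd $d$ in all three models.

### 2.3 Bounding the cumulants of the labels

For a multigraph $G$ with vertices in $[n]$, let $c(G)=\mathrm{Cum}(M_e:e\in G)$, with one argument for each edge.

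**Lemma 2.3.** *Let $G$ have $m\ge2$ edges and $v$ vertices.*

1. *If $G$ has a vertex of degree one, then $c(G)=0$.*
2. *In all cases, $|c(G)|\le m^{3(m-v)}K^{1-v}$.*

*Proof.* Put $\xi_e=M_e-1/K$. Centering does not change a cumulant of order $m\ge2$, so $c(G)$ is the coefficient of $\prod_es_e$ in

$$\Phi_G=\log\mathbb E\prod_{e\in G}(1+s_e\xi_e).$$

Let $\mathbb E_w$ denote the average over the label $k_w^*$ alone. For $i,i'\ne w$, possibly equal, we have $\mathbb E_wM_{iw}=1/K$ and $\mathbb E_w[M_{iw}M_{wi'}]=M_{ii'}/K$. Hence

$$\mathbb E_w\big[(1+s\,\xi_{iw})(1+s'\xi_{wi'})\big]=1+\frac{ss'}K\,\xi_{ii'}.\tag{3}$$

Taking $s'=0$ shows that $\Phi_G$ does not depend on the variable of an edge that ends at a vertex of degree one. This proves the first claim.

We prove the second claim by induction on $m$, and we may assume that $c(G)\neq0$. Cumulants of independent families vanish, so $G$ is connected and has no loop. By the first claim, all degrees are at least two, so $m\ge v$. There are three cases.

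*Case $m=2$.* Then $G$ is a double edge, and $c(G)=\mathrm{var}(x)\le1/K$.

*Case $m\ge3$, with a vertex $w$ of degree two.* Let $G'$ be obtained by replacing the two edges $\{i,w\},\{w,i'\}$ with one new edge $\{i,i'\}$. By (3), $\Phi_G$ equals $\Phi_{G'}$ with the variable of the new edge set to $ss'/K$. Therefore

$$c(G)=c(G')/K.$$

Since $G'$ has $m-1$ edges and $v-1$ vertices, the induction hypothesis gives the bound.

*Case where all degrees are at least three.* Then $2m\ge3v$, that is, $m\le3(m-v)$. Fix a spanning tree $T$ of $G$. The variables $(M_e)_{e\in T}$ are independent Bernoulli variables of mean $1/K$. Thus $\mathbb E\prod_{e\in R}M_e\le K^{-|R\cap T|}$ for every set $R$ of edges. Each product of moments in the Möbius formula (A.1) is then at most $K^{-|T|}=K^{1-v}$. By (A.2),

$$|c(G)|\le m^{m-1}K^{1-v}\le m^{3(m-v)}K^{1-v}.\qquad∎$$

## 3 Clustering Gaussian mixtures

**Set-up.** We use the prior of [7].

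**Definition 1.** The centers $\mu_1,\dots,\mu_K$ are i.i.d. $\mathcal N(0,\lambda^2I_p)$ and independent of the labels, with $\lambda^2=\bar\Delta^2/p$. The $i$-th row of $X$ is $\mu_{k_i^*}$.

Thus $\bar\Delta^2$ is the mean of $\|\mu_k-\mu_{k'}\|^2/2$ for $k\neq k'$. The following theorem is proved in Appendix B.

**Theorem 3.1.** *Let $D\in\mathbb N$ satisfy $D^2\le p$, and suppose that*

$$\zeta:=\frac{\bar\Delta^4}p\max\Big(D^9,\frac n{K^2}\Big)<1 .$$

*Then, for the prior of Definition 1,*

$$MMSE_{\le D}\ \ge\ \frac1K-\frac1{K^2}-\min\Big(\frac1{K^2},\frac2n\Big)\frac{\zeta}{(1-\zeta)^2}.$$

This contains (1). Indeed, $D^5\le p$ implies $D^2\le p$, and we have $\zeta\le\zeta_0$ and $(1-\zeta)^2\ge(1-\sqrt{\zeta_0})^3$.

For $K\ge2$ and $\zeta$ bounded away from $1$, the theorem gives $MMSE_{\le D}=\mathrm{var}(x)\,(1-O(n^{-1/2}))$ uniformly in $K$, because $\min(1/K,K/n)\le n^{-1/2}$.

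**Remark 1.** In [7], $\zeta_0$ is printed with an extra factor $\sigma^{-4}$, although $\bar\Delta$ is already normalized by the noise level. The proof there takes $\sigma=1$, as we do.

## 4 Sparse clustering

**Set-up.** The centers are now supported on a random set of columns, and each center comes with its opposite.

**Definition 2.** Let $X_{ij}=\varepsilon_iz_j\nu_{k_i^*,j}$. The $\varepsilon_i$ are uniform signs, the $z_j$ are Bernoulli variables of mean $\rho$, and the $\nu_{kj}$ are $\mathcal N(0,\lambda^2)$ with $\lambda^2=\bar\Delta^2/(\rho p)$. These variables and the labels are mutually independent.

**Theorem 4.1.** *Suppose that $\zeta:=\lambda^4\max\big(D^{12},D^6n,D^6\rho^2p,\rho^2pn/K^2\big)<1$. Then, for the prior of Definition 2,*

$$MMSE_{\le D}\ \ge\ \frac1K-\frac1{K^2}\Big[1+\frac{2\zeta^2}{(1-\zeta)^3}\Big].\tag{4}$$

The proof is in Appendix C. Theorem 4.1 of [7] has the exponents $14$ and $7$ in place of $12$ and $6$, and the remainder $\zeta/(1-\sqrt\zeta)^3$. It follows from (4), since $2\zeta\le(1+\sqrt\zeta)^3$.

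## 5 Biclustering

**Set-up.** The columns now carry labels too.

**Definition 3.** Let $X_{ij}=\varepsilon_i\varepsilon'_j\nu_{k_i^*,h_j^*}$. The $\varepsilon_i,\varepsilon_j'$ are uniform signs, the $h_j^*$ are uniform on $[L]$, and the $\nu_{kh}$ are $\mathcal N(0,\lambda^2)$. These variables and the row labels are mutually independent.

**Theorem 5.1.** *Consider the prior of Definition 3.*

1. *If $\zeta:=\lambda^4D^8\max\big(n,p,np/K^2,np/L^2\big)<1$, then (4) holds.*
2. *If $\zeta':=\lambda^4D^{10}\,\frac{5p^2}L\max(1,n/K^2)<1$, then*

$$MMSE_{\le D}\ \ge\ \Big(1-L\exp\Big(-\frac{5p}{2L}\log5\Big)\Big)\Big(\frac1K-\frac1{K^2}\Big[1+\frac{\zeta'}{(1-\zeta')^2}\Big]\Big)_+ .$$

The proof is in Appendix C. The hypotheses are those of [7, Theorem 5.1], and the remainders are smaller. The second bound is printed in [7] without the term $-1/K^2$ and without the positive part. The missing term is a misprint: without it, the bound would exceed $\mathrm{var}(x)$ for large $p/L$ and small $\lambda$.

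## 6 Discussion and open problems

We have treated only the LD bounds of [7], and not its algorithmic upper bounds. We have not optimized the powers of $D$, and the best exponent in Theorem 3.1 remains to be determined.

Our argument starts from Proposition 2.1 and shares its limits. When there are many more groups than dimensions, low-degree polynomials fail well above the BBP threshold [4]. It would be interesting to know whether an identity such as (3) can also shorten the analysis of that regime.

## Appendix A. Background on cumulants

The cumulant $\mathrm{Cum}(W_1,\dots,W_m)$ is the coefficient of $s_1\cdots s_m$ in the formal series $\log\mathbb E\exp(\sum_as_aW_a)$. Terms containing some $s_a^2$ do not affect this coefficient, so one may use $\log\mathbb E\prod_a(1+s_aW_a)$ instead.

If the arguments split into two non-empty independent families, the logarithm splits into a sum and the cumulant is zero. The cumulant is also multilinear. For $m\ge2$, it therefore vanishes when one argument is constant, and it is unchanged when constants are added to the arguments.

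Expanding the logarithm gives the Möbius formula

$$\mathrm{Cum}(W_1,\dots,W_m)=\sum_{\mathcal R}(-1)^{|\mathcal R|-1}(|\mathcal R|-1)!\prod_{R\in\mathcal R}\mathbb E\prod_{a\in R}W_a,\tag{A.1}$$

where $\mathcal R$ runs over the partitions of $[m]$. Its weights satisfy

$$\sum_{\mathcal R}(|\mathcal R|-1)!\le m^{m-1}.\tag{A.2}$$

Indeed, the sum counts the ordered partitions whose first block contains $1$. Such a partition is determined by the ranks of the blocks containing $2,\dots,m$.

*Proof of Proposition 2.1.* We give the argument of [13] in a dual form, in the spirit of [14]. For $\alpha\in\mathbb N^{n\times p}$, let $\kappa_\alpha$ be the cumulant of $x$ and of $\alpha_{ij}$ copies of each $X_{ij}$. Differentiating the cumulant generating function in the variable attached to $x$ gives

$$\sum_\alpha\frac{\kappa_\alpha}{\alpha!}t^\alpha=\frac{\mathbb E[x\exp\langle t,X\rangle]}{\mathbb E[\exp\langle t,X\rangle]}=\frac{\mathbb E[x\exp\langle t,Y\rangle]}{\mathbb E[\exp\langle t,Y\rangle]}.$$

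Clearing the denominator and comparing coefficients in $t$, we get $\mathbb E[xf(Y)]=\sum_\alpha\frac{\kappa_\alpha}{\alpha!}\mathbb E[\partial^\alpha f(Y)]$ for every polynomial $f$.

Let $\mathrm{He}_\alpha$ be the Hermite polynomials, which are orthogonal with $\mathbb E[\mathrm{He}_\alpha(E)^2]=\alpha!$. Put $U=\sum_{|\alpha|\le D}\kappa_\alpha\mathrm{He}_\alpha(E)/\alpha!$. If $\deg f\le D$, Gaussian integration by parts turns the last identity into $\mathbb E[xf(Y)]=\mathbb E[Uf(Y)]$. Hence

$$\mathbb E(f(Y)-x)^2=\mathbb Ex^2-\mathbb EU^2+\mathbb E(f(Y)-U)^2\ \ge\ \frac1K-\sum_{|\alpha|\le D}\frac{\kappa_\alpha^2}{\alpha!}.$$

Finally, $\kappa_0=1/K$, and each $\alpha$ with $|\alpha|=d$ arises from exactly $d!/\alpha!$ pairs $(\mathbf i,\mathbf j)$. ∎

## Appendix B. Proof of Theorem 3.1

Since $S_d=0$ for odd $d$, the case $D\le1$ follows from Proposition 2.1. Let $D\ge2$ and fix $1\le l\le D/2$, so that $l+1\le D$. We bound $S_{2l}$.

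Let $\Sigma=\lambda^2I_p$, and let $\mu,\mu'$ be independent $\mathcal N(0,\Sigma)$ vectors, with coordinates $\mu(j),\mu'(j)$. Up to (B.3), we use only that the entries of $\Sigma$ are non-negative.

**Bounding one cumulant.** Given the labels, $X$ is centered Gaussian, and the covariance of $X_{ij}$ and $X_{i'j'}$ is $M_{ii'}\Sigma_{jj'}$. By Lemma 2.2,

$$\kappa(\mathbf i,\mathbf j)=\sum_{\pi\in\mathcal P_2(2l)}c(G_{\mathbf i,\pi})\prod_{\{a,b\}\in\pi}\Sigma_{j_aj_b}.$$

Here $G_{\mathbf i,\pi}$ has the $l+1$ edges $\{1,2\}$ and $\{i_a,i_b\}$, for $\{a,b\}\in\pi$. The degree of a vertex is its number of occurrences in $(1,2,i_1,\dots,i_{2l})$, so it does not depend on $\pi$.

Let $I_u$ be the set of words of $[n]^{2l}$ that contain $1$, $2$ and exactly $u$ other letters, each of these $u$ letters occurring at least twice. By the first claim of Lemma 2.3, $\kappa(\mathbf i,\mathbf j)=0$ unless $\mathbf i\in I_u$ for some $0\le u\le l-1$.

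Put $q=l-1-u$. For $\mathbf i\in I_u$, the graph $G_{\mathbf i,\pi}$ has $u+2$ vertices and $u+2+q$ edges. The second claim of Lemma 2.3 and Wick's formula for Gaussian moments give

$$|\kappa(\mathbf i,\mathbf j)|\le\frac{D^{3q}}{K^{u+1}}\sum_{\pi}\prod_{\{a,b\}\in\pi}\Sigma_{j_aj_b}=\frac{D^{3q}}{K^{u+1}}\,\mathbb E\big[\mu(j_1)\cdots\mu(j_{2l})\big].$$

**Summing over the columns.** The square of the last expectation is $\mathbb E\prod_a\mu(j_a)\mu'(j_a)$. Therefore, for $\mathbf i\in I_u$,

$$\sum_{\mathbf j}\kappa(\mathbf i,\mathbf j)^2\le\frac{D^{6q}}{K^{2u+2}}\,\mathbb E\langle\mu,\mu'\rangle^{2l}.\tag{B.1}$$

**Summing over the rows.** Every word of $I_u$ can be built as follows. Choose its set of $u$ letters other than $1,2$. Place two copies of each of them, one copy of $1$ and one copy of $2$. Fill each of the $2q$ remaining positions with one of these $u+2\le D$ letters. Hence

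$$|I_u|\le\frac{n^u}{u!}\cdot\frac{(2l)!}{2^u\,(2q)!}\cdot D^{2q}.\tag{B.2}$$

Combining (B.1) and (B.2), we obtain

$$S_{2l}\le\frac{\mathbb E\langle\mu,\mu'\rangle^{2l}}{K^2}\sum_{u+q=l-1}\frac{(n/K^2)^u\,D^{8q}}{2^uu!\,(2q)!}.$$

Next,

$$(2l-1)!!\le4\cdot6\cdots(2l)=l\cdot2^{l-1}(l-1)!\le l\,D^q\,2^uu!\,.$$

Set $N=\max(D^9,n/K^2)$. Since $\sum_{q\ge0}1/(2q)!=\cosh1$, it follows that

$$S_{2l}\le\frac{\cosh1}{K^2}\;l\,N^{l-1}\;\frac{\mathbb E\langle\mu,\mu'\rangle^{2l}}{(2l-1)!!}.\tag{B.3}$$

**Conclusion.** Given $\mu$, the variable $\langle\mu,\mu'\rangle$ is $\mathcal N(0,\lambda^2\|\mu\|^2)$. Moreover, $\|\mu\|^2/\lambda^2$ is chi-square with $p$ degrees of freedom. Thus

$$\frac{\mathbb E\langle\mu,\mu'\rangle^{2l}}{(2l-1)!!}=\lambda^{4l}\,p(p+2)\cdots(p+2l-2)\le(\lambda^4p)^l\exp\Big(\frac{l(l-1)}p\Big).$$

We have $\lambda^4p=\zeta/N$, $l^2\le D^2/4\le p/4$ and $\cosh(1)\exp(1/4)<2$. So $S_{2l}\le2l\zeta^l/(K^2N)$, and

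$$\sum_{d=1}^DS_d\le\frac2{K^2N}\,\frac\zeta{(1-\zeta)^2}.$$

Since $N\ge\max(2,n/K^2)$, the factor $2/(K^2N)$ is at most $\min(1/K^2,2/n)$. Proposition 2.1 completes the proof. ∎

## Appendix C. Proofs of Theorems 4.1 and 5.1

### C.1 Proof of (4) in both models

Set $Q=K$ for sparse clustering. Set $Q=\min(K,L)$ and $\rho=1$ for biclustering. As before, we may assume $D\ge2$, and we fix $1\le l\le D/2$.

Lemma 2.2 gives $\kappa(\mathbf i,\mathbf j)=\sum_\pi C_\pi$, where $C_\pi=\mathrm{Cum}(x,(\Gamma_{ab})_{\{a,b\}\in\pi})$ and

$$\Gamma_{ab}=\lambda^2\varepsilon_{i_a}\varepsilon_{i_b}M_{i_ai_b}\times\begin{cases}z_{j_a}\mathbf 1\{j_a=j_b\}&\text{for sparse clustering,}\\ \varepsilon'_{j_a}\varepsilon'_{j_b}\mathbf 1\{h^*_{j_a}=h^*_{j_b}\}&\text{for biclustering.}\end{cases}$$

**Counting words.** Changing the sign of one row or one column of $X$ preserves the law of $(x,X)$. So $\kappa(\mathbf i,\mathbf j)=0$ unless every letter has even multiplicity, both in $\mathbf i$ and in $\mathbf j$. The letters $1$ and $2$ must also occur in $\mathbf i$, since otherwise $x$ is independent of the other arguments.

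Let $u$ be the number of distinct letters of $\mathbf i$ other than $1,2$, and let $r$ be the number of distinct letters of $\mathbf j$. Then $0\le u\le l-2$ and $1\le r\le l$. Put $t=2l-u-r$.

To build $\mathbf j$, group the positions into $l$ pairs that will carry equal letters. Select $r$ of these pairs, in $\binom lr\le D^{l-r}$ ways, and give them distinct letters. Each other pair repeats one of these letters. This yields at most $(2l-1)!!\,p^rD^{2(l-r)}$ words.

Likewise, there are at most $(2l-1)!!\,n^uD^{2(l-u)}$ words $\mathbf i$, where the unselected pairs may also use $1$ and $2$. As $((2l-1)!!)^2\le(2l)!$, the number of pairs $(\mathbf i,\mathbf j)$ with given $(u,r)$ is at most

$$(2l)!\;n^up^rD^{2t}.\tag{C.1}$$

**Bounding a product of moments.** Suppose that $C_\pi\ne0$. Let $G=G_{\mathbf i,\pi}$ be as in Appendix B, and let $H$ be the multigraph with edges $\{j_a,j_b\}$, for $\{a,b\}\in\pi$.

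Each of the $l$ pairs of $\pi$ links a component of $G$ to a component of $H$. These links must connect all the components, since otherwise the arguments of $C_\pi$ split into two independent families. Hence

$$\mathrm{cc}(G)+\mathrm{cc}(H)\le l+1.\tag{C.2}$$

Take spanning forests $T$ of $G$ and $T'$ of $H$. Then $|T|=u+2-\mathrm{cc}(G)\ge1$ and $|T'|=r-\mathrm{cc}(H)$. By (C.2), $|T|+|T'|\ge1+(u+r-l)_+$.

Expand $C_\pi$ by (A.1), bound the signs by $1$, and keep only the label indicators that belong to $T$ or $T'$. For biclustering, each product of moments is at most $\lambda^{2l}K^{-|T|}L^{-|T'|}$ in absolute value. For sparse clustering, $H$ consists of loops, so $T'$ is empty. Each of the $r$ variables $z_j$ occurs in some block, so the product is at most $\lambda^{2l}K^{-|T|}\rho^r$. In both models it is at most

$$\lambda^{2l}\rho^rK^{-1}Q^{-(u+r-l)_+}.\tag{C.3}$$

**Counting products.** Let $A$ be the sum of the weights $(|\mathcal R|-1)!$ of the non-zero products, over all $\pi$ with $C_\pi\ne0$. Then $|\kappa(\mathbf i,\mathbf j)|$ is at most $A$ times (C.3). For biclustering, (A.2) gives

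$$A\le(2l-1)!!\,(l+1)^l\le D^{2l}.$$

For sparse clustering, we show that $A\le D^{2t}$. The pairing $\pi$ must match equal letters of $\mathbf j$. A letter of multiplicity $2k$ offers $(2k-1)!!\le D^{k-1}$ choices, so there are at most $D^{l-r}$ pairings.

Fix one of them with $C_\pi\neq0$. At least $2u-l$ letters $w\notin\{1,2\}$ occur exactly twice in $\mathbf i$, since the others occur at least four times. Glue together the two edge ends at each such $w$. This groups the $l$ edges coming from $\pi$ into open and closed chains. In a non-zero product, every chain lies within one block, since otherwise some sign $\varepsilon_w$ occurs exactly once in a block.

A closed chain is a whole component of $G$ that avoids $1$ and $2$. Since $\mathrm{cc}(H)=r$, (C.2) shows that there are at most $l-r$ closed chains. The number of chains equals $l$, minus the number of gluings, plus the number of closed chains. It is therefore at most $2(l-u)+(l-r)$.

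Apply (A.2) to the set formed by $x$ and the chains, which has at most $D$ elements. The total weight for this pairing is at most $D^{2(l-u)+(l-r)}$. Multiplying by $D^{l-r}$ gives $A\le D^{2t}$.

**Conclusion.** Put $P=\rho^2p$. Take $(B,C)=(1,D^6)$ for sparse clustering and $(B,C)=(D^4,D^2)$ for biclustering. By (C.1), (C.3) and the bounds on $A$,

$$K^2S_{2l}\le(\lambda^4B)^l\sum_{u,r}C^t\,n^uP^r\,Q^{-2(u+r-l)_+}.$$

The summand equals

$$\begin{cases}(Cn)^u(CP)^r(C^2)^{l-u-r}&\text{if }u+r\le l,\\ (Cn)^{l-r}(CP)^{l-u}(nP/Q^2)^{u+r-l}&\text{if }u+r>l.\end{cases}$$

It is thus at most $\max(C^2,Cn,CP,nP/Q^2)^l$. In both models, $\lambda^4B$ times this maximum is at most $\zeta$. There are $l(l-1)$ values of $(u,r)$, so $K^2S_{2l}\le l(l-1)\zeta^l$. Since $\sum_ll(l-1)\zeta^l=2\zeta^2/(1-\zeta)^3$, Proposition 2.1 gives (4). ∎

### C.2 Proof of the second claim of Theorem 5.1

Condition on the signs and on the column labels, which are independent of $x$. A polynomial of $Y$ is then a polynomial of the same degree of the matrix $(\varepsilon_i\varepsilon_j'Y_{ij})$. This matrix follows the clustering model, with centers of covariance $\Sigma_{jj'}=\lambda^2\mathbf 1\{h_j^*=h_{j'}^*\}\ge0$. Hence (B.3) holds conditionally, for $1\le l\le D/2$.

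Let $p_h$ be the number of columns with label $h$, and put $\tau=\lambda^4\sum_hp_h^2$. With $g_1,\dots,g_L$ i.i.d. $\mathcal N(0,1)$, Minkowski's inequality gives

$$\frac{\mathbb E\langle\mu,\mu'\rangle^{2l}}{(2l-1)!!}=\mathbb E\Big[\Big(\lambda^4\sum_hp_h^2g_h^2\Big)^l\Big]\le(2l-1)!!\,\tau^l\le D^{l-1}\tau^l .$$

On the event $\max_hp_h\le5p/L$, we have $\tau\le5\lambda^4p^2/L$. Since $\cosh 1\le D$ whenever $1\le l\le D/2$, this gives $K^2S_{2l}\le l(ND\tau)^l\le l\,\zeta'^{\,l}$. By Proposition 2.1, on this event the conditional risk of every polynomial of degree at most $D$ is at least

$$\Big(\frac1K-\frac1{K^2}\Big[1+\frac{\zeta'}{(1-\zeta')^2}\Big]\Big)_+ .$$

Finally, by Markov's inequality and $4\le\frac52\log5$,

$$\mathbb P\Big(p_h>\frac{5p}L\Big)\le5^{-5p/L}\,\mathbb E\,5^{p_h}\le\exp\Big((4-5\log5)\frac pL\Big)\le\exp\Big(-\frac{5p}{2L}\log5\Big).$$

A union bound over $h\in[L]$ completes the proof. ∎
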